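\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{lem31}{Lemma 3.1}
\newtheorem*{cor43}{Corollary 4.3}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Resultants and Generic Projections]{Resultants and the Singularities
of Generic Projection Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doherty proved that a suitably embedded smooth projective variety of dimension
at most five projects generically onto a hypersurface with semi log canonical
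and Du Bois singularities. We give a short proof which uses neither a
classification of the singularities nor reduction to positive characteristic.
A dimension count reduces the theorem to the log canonicity of the resultant of
two polynomials in one variable, and this follows from the cancellation of two
Vandermonde determinants.
\end{abstract}

\maketitle

\section{Introduction}

A generic plane projection of a smooth complex projective curve has only nodes.
In higher dimensions, projection to a hypersurface creates more complicated
singularities, and one can ask whether they are still semi log canonical.
Doherty \cite{Doh08} showed that they are, and that they are also Du Bois, when
the variety has dimension $n\leq5$ and is embedded by a $d$-uple embedding with
$d\geq3n$.

His proof starts from Roberts' classification of the singularities
\cite[\S13.2]{Rob75}. Eight cases are shown to be Du Bois, using a criterion of
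Steenbrink, a product theorem, and reduction modulo $p$ (through results of
Fedder and Schwede). Semi log canonicity is then deduced from a comparison
theorem and the seminormality theorem of Greco and Traverso. The analogue in
positive characteristic, due to Datta and Murayama \cite[Thm.~C]{DM19}, also
rests on Roberts' list.

We replace the list by a single equation, the resultant $\Res(P,Q)$ of a monic
polynomial $P(t)$ of degree $m$ and a polynomial $Q(t)$ of degree less than
$m$. One change of variables in an integral gives the following.

\begin{lem31}
For every $m\geq1$, the divisor $\Res(P,Q)=0$ in $\C^{2m}$ is log canonical.
\end{lem31}

For $n\leq5$, a dimension count shows that every fiber of a generic projection
is a short subscheme of a smooth curve. Whether a nearby fiber is nonempty then
depends on whether two functions of one variable have a common zero. So the
images of all nearby projections, taken together, are cut out by a resultant,
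and Bertini's theorem yields Doherty's result with a weaker bound on $d$.

\begin{mthm}
Let $Y\subset\P^N$ be the $d$-uple embedding of a smooth projective variety of
dimension $n$, where $1\leq n\leq5$ and $d\geq n+1$ (for instance, $d\geq3n$).
If $X\subset\P^{n+1}$ is the image of a generic projection of $Y$, then the
pair $(\P^{n+1},X)$ is log canonical, and $X$ has semi log canonical and
Du Bois singularities.
\end{mthm}

Some restriction on $n$ is necessary, since Doherty gives counterexamples in
dimension $30$. In general the same argument bounds the size of the bad locus.

\begin{cor43}
For any $n\geq1$ and $d\geq n+1$, the hypersurface $X$ is semi log canonical
and Du Bois outside a closed subset of dimension at most $n-6$.
\end{cor43}

The proof of semi log canonicity uses only the Weierstrass theorems, resolution
of singularities and generic smoothness. For the Du Bois property we also use
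local vanishing, duality and Schwede's criterion.

Several of the ideas come from elsewhere. The coordinates in the proof of
Lemma~\ref{L:res}, namely the roots of $P$ and the values of $Q$ at them, are
those in which Atiyah and Hitchin write the symplectic form on the space of
rational functions $Q/P$ \cite[Ch.~2]{AH88}. The description of maps of corank
one by polynomials in one variable goes back to Morin \cite{Mor65}. Dimension
counts like Lemma~\ref{L:count} are classical; compare \cite{Mat73} and
\cite{Rob75}. The hypersurface $R$ of \S\ref{S:chow} is that of the Chow form
\cite[Ch.~3]{GKZ94}, whose log canonical threshold was studied by Lee
\cite{Lee08} in connection with stability. Finally,
Proposition~\ref{P:adj} is known, and is proved here for completeness.

\section{Definitions and Conventions}

We work over $\C$, and smooth varieties have pure dimension. A finite scheme is
\emph{curvilinear} if its tangent spaces have dimension at most one.

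Let $Y\subset\P^M$ be smooth and projective of dimension $n\geq1$ (for $n=0$
there is nothing to prove). Let $V$ be the space of forms of degree $d$ on
$\P^M$; these are the linear forms on the target $\P^N$ of the $d$-uple
embedding. On the complement of a hyperplane of $\P^M$, we identify $V$ with
the polynomials of degree at most $d$. A projection $\pi_s:Y\to\P^{n+1}$ is
given by linearly independent forms $s=(s_0,\ldots,s_{n+1})\in V^{n+2}$ with no
common zero on $Y$. Its image carries the reduced structure. A property holds
for a \emph{generic projection} if it holds on a dense Zariski open subset of
$V^{n+2}$; the corresponding centers then fill a dense open subset of the
Grassmannian.

\subsection{Log Canonical Divisors}

An effective divisor $D$ on a complex manifold $W$, or the pair $(W,D)$, is
\emph{log canonical} if $|F|^{-2c}$ is locally integrable for each local
equation $F$ of $D$ and each $c\in(0,1)$.

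When $W$ and $D$ are algebraic, let $\mu:W'\to W$ be a log resolution of $D$
which is an isomorphism outside $D$, and put
\[
E=(\mu^*D)_{\mathrm{red}},\qquad \Delta=\mu^*D-K_{W'/W}.
\]
Let $b_i$ and $k_i$ be the coefficients of $\mu^*D$ and $K_{W'/W}$. Computed on
$W'$, the integrals converge exactly when $cb_i-k_i<1$ for all $i$. Thus $D$ is
log canonical if and only if $\Delta\leq E$, which is the usual algebraic
definition. We use three standard properties.
\begin{enumerate}[\upshape (i)]
\item A log canonical divisor is reduced, because $|z^k|^{-2c}$ is not
integrable near $0\in\C$ when $kc\geq1$.

\item The pullback of a log canonical divisor by a submersion is log canonical,
by Fubini's theorem.

\item (Bertini) If $W\to T$ is a smooth morphism of smooth varieties and $D$ is
log canonical on $W$, then $D$ restricts to a log canonical divisor on a
general fiber. Indeed, by generic smoothness applied to $W'$ and the strata of
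$E$, the map $\mu$ restricts to a log resolution over a general point of $T$,
and the inequality $\Delta\leq E$ restricts with it.
\end{enumerate}

\subsection{Semi Log Canonical and Du Bois Singularities}\label{S:defs}

Let $X$ be a reduced divisor on a smooth variety $W$. Then $X$ is Gorenstein,
so it is $S_2$ and $K_X$ is Cartier. In this case the definition used in
\cite[\S2]{Doh08} says that $X$ is \emph{semi log canonical} if it has at worst
double normal crossings in codimension one, and if a local generator of
$\omega_X$ has order at least $-1$ along each exceptional divisor of a good
semiresolution. We shall verify this bound along every divisor over the
normalization of $X$, so no particular semiresolution is needed.

The variety $X$ is \emph{Du Bois} if the natural map
$\sO_X\to\underline{\Omega}^0_X$ to the zeroth graded piece of the Du Bois
complex is a quasi-isomorphism. With $\mu$ and $E$ as above for $D=X$, we quote
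two results.
\begin{enumerate}[\upshape (a)]
\item (Schwede's criterion \cite[Cor.~4.6]{Sch07}) $X$ is Du Bois if and only
if the natural map $\sO_X\to R\mu_*\sO_E$ is a quasi-isomorphism.

\item (Local vanishing \cite[Thm.~9.4.1]{Laz04}) For $i>0$ and rational $c>0$,
\[
R^i\mu_*\sO_{W'}(K_{W'/W}-\lfloor c\,\mu^*X\rfloor)=0.
\]
\end{enumerate}

\section{Identifying Log Canonical Divisors}

Let $\sP_m\cong\C^{2m}$ be the space of pairs $(P,Q)$ of polynomials in $t$,
with $P$ monic of degree $m$ and $\deg Q<m$. If $P=\prod_i(t-a_i)$, then
$\Res(P,Q)=\prod_iQ(a_i)$.

\begin{lemma}\label{L:res}
For every $m\geq1$, the divisor $\Res(P,Q)=0$ in $\sP_m$ is log canonical.
\end{lemma}

\begin{proof}
For $a\in\C^m$ and $\deg Q<m$, consider the maps
\[
\alpha(a,Q)=\Bigl(\prod_i(t-a_i),\,Q\Bigr),\qquad
\beta(a,Q)=(a,w),\quad w_i=Q(a_i).
\]
Up to sign, both have as Jacobian the Vandermonde determinant
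$\delta=\prod_{i<j}(a_i-a_j)$. Away from $\delta=0$, the map $\alpha$ is
$m!$-to-one and $\beta$ is injective. If $K\subset\sP_m$ is compact, then so is
$K'=\alpha^{-1}(K)$, and
\[
m!\int_K|\Res|^{-2c}
=\int_{K'}|\delta|^2\prod_i|Q(a_i)|^{-2c}
=\int_{\beta(K')}|w_1\cdots w_m|^{-2c},
\]
all with respect to Lebesgue measure. The last integral is finite for $c<1$.
\end{proof}

\begin{ex}
Near a pair $(P,0)$ where $P$ has simple roots, the divisor is the normal
crossing $w_1\cdots w_m=0$. The pinch point appears as
$\Res(t^2-z,\,x+yt)=x^2-y^2z$.
\end{ex}

\subsection{Resultants on a Smooth Variety}\label{S:chow}

For $f=(f_0,\ldots,f_n)\in V^{n+1}$, let $Z(f)\subset Y$ be the scheme of
common zeros of the $f_i$. Since $Y$ is projective, the set
\[
R=\{f\in V^{n+1}\mid Z(f)\neq\emptyset\}
\]
is Zariski closed. We give it the reduced structure.

\begin{prop}\label{P:model}
Suppose $Z=Z(f)$ is curvilinear of length $m$, where $1\leq m\leq d+1$. Then
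$R$ is a log canonical divisor in a neighborhood of $f$.
\end{prop}

\begin{proof}
We construct a holomorphic submersion $\Phi$ from a neighborhood of $f$ to
$\sP_m$ such that $R$ is the zero set of $\Res\circ\,\Phi$. This suffices: the
divisor of $\Res\circ\,\Phi$ is log canonical by Lemma~\ref{L:res} and (ii), so
it is reduced by (i), and hence equal to $R$.

\emph{Reduction to one variable.} Work in the complement of a hyperplane of
$\P^M$ missing $Z$. An invertible linear change of the $f_i$ affects neither
$Z$ nor $R$. Since $df$ has rank at least $n-1$ at each point of $Z$, we may
assume that $df_2,\ldots,df_n$ are independent at these points. Then
$f_2=\cdots=f_n=0$ defines a smooth curve $C\subset Y$ near $Z$. After adding a
general multiple of $f_1$ to $f_0$, we may also assume that $f_0$ alone cuts
out $Z$ on $C$. Choose a linear polynomial $t$ which separates the points of
$Z$ and is a local coordinate on $C$ at each of them.

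By the implicit function theorem, there are a neighborhood $U\subset Y$ of $Z$
and a union $\Omega\subset\C$ of small disjoint discs about the points of
$t(Z)$ with the following property. For all $g\in V^{n+1}$ near $f$, the
function $t$ maps the curve $U\cap\{g_2=\cdots=g_n=0\}$ isomorphically onto
$\Omega$, and the inverse $\gamma_g(t)$ is holomorphic in $(g,t)$. The function
$f_0\circ\gamma_f$ has $m$ zeros, counted with multiplicity. Weierstrass
preparation and division therefore give
\begin{equation}\label{E:weier}
g_0\circ\gamma_g=u_gP_g,\qquad g_1\circ\gamma_g=v_gP_g+Q_g
\end{equation}
on $\Omega$. Here $(P_g,Q_g)\in\sP_m$, the roots of $P_g$ lie in $\Omega$, the
function $u_g$ has no zeros, and everything is holomorphic in $(g,t)$. (Apply
the two theorems on each disc, multiply the Weierstrass polynomials, and
combine the remainders by the Chinese remainder theorem.)

Put $\Phi(g)=(P_g,Q_g)$. As $Y\setminus U$ is compact, $Z(g)\subset U$ for $g$
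near $f$. Thus $g\in R$ if and only if $P_g$ and $Q_g$ have a common root, that
is, $\Res(\Phi(g))=0$.

\emph{The map $\Phi$ is a submersion at $f$.} Let $p(t)$ and $q(t)$ be
polynomials of degree less than $m$. They belong to $V$, since $m-1\leq d$.
Along the line $g=f+\varepsilon\,(p,q,0,\ldots,0)$ the map $\gamma_g$ does not
change, so differentiating \eqref{E:weier} at $\varepsilon=0$ gives
\[
p=\dot uP_f+u_f\dot P,\qquad q=\dot vP_f+v_f\dot P+\dot Q.
\]
If $\dot P=\dot Q=0$, then $p$ and $q$ each have at least $m$ zeros counted
with multiplicity, so $p=q=0$. Hence $d\Phi_f$ is injective on a subspace of
dimension $2m=\dim\sP_m$, and is therefore surjective.
\end{proof}

\section{Singularities of Generic Projections}

\subsection{Proof of the Main Theorem}

We first bound the locus where Proposition~\ref{P:model} fails to apply.

\begin{lemma}\label{L:count}
Suppose $d\geq n+1$. There is a Zariski closed subset $\Sigma\subset V^{n+1}$
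of codimension at least $\min(7,n+2)$ such that, for $f\notin\Sigma$, the
scheme $Z(f)$ is empty or curvilinear of length at most $n+1$.
\end{lemma}

\begin{proof}
Suppose first that $Z(f)$ has a tangent space of dimension at least two at a
point $y$. Then $f(y)=0$, and the $(n+1)\times n$ matrix $df_y$ has rank at
most $n-2$. Elements of $V$ have arbitrary values and first derivatives at $y$,
so for fixed $y$ this occurs in codimension $(n+1)+2\cdot3$ (or not at all, if
$n=1$). Letting $y$ vary in $Y$, we obtain a set of codimension at least $7$.

If the conclusion fails for any other $f$, then $Z(f)$ is either infinite or
curvilinear of length at least $n+2$. In both cases it contains a curvilinear
scheme $Z$ of length exactly $n+2$. A component of $Z$ of length $k$ is the
image of a jet $\Spec\C[\varepsilon]/(\varepsilon^k)\to Y$, and these jets form
a variety of dimension $nk$. So the schemes $Z$ are parametrized by finitely
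many varieties of dimension $n(n+2)$. On an affine chart containing a given
$Z$, a general linear polynomial $t$ embeds $Z$ in $\A^1$. Hence
$1,t,\ldots,t^{n+1}\in V$ restrict to a basis of $H^0(\sO_Z)$, and the
inclusion $Z\subset Z(f)$ imposes $(n+1)(n+2)$ independent conditions on $f$.
Letting $Z$ vary, we obtain a set of codimension at least
$(n+1)(n+2)-n(n+2)=n+2$.

Take $\Sigma$ to be the closure of the union of these two constructible sets.
\end{proof}

\begin{mthm}
Suppose $1\leq n\leq5$ and $d\geq n+1$, and let $X=\pi_s(Y)$ for a generic
projection $\pi_s$. Then $(\P^{n+1},X)$ is log canonical, and $X$ has semi log
canonical and Du Bois singularities.
\end{mthm}

\begin{proof}
It suffices to treat each of the $n+2$ standard charts of $\P^{n+1}$. By
symmetry, consider $\A^{n+1}=\{(x_0:\cdots:x_n:1)\}$, and define
\[
\rho:V^{n+2}\times\A^{n+1}\to V^{n+1},\qquad
\rho(s,x)=(s_0-x_0s_{n+1},\ \ldots,\ s_n-x_ns_{n+1}).
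\]
This is a submersion, as one sees by varying $s_0,\ldots,s_n$. For general $s$
the $s_i$ have no common zero on $Y$, and then $Z(\rho(s,x))=\pi_s^{-1}(x)$.
Thus, as sets,
\begin{equation}\label{E:slice}
X\cap\A^{n+1}=\{x\mid\rho(s,x)\in R\}.
\end{equation}

By Lemma~\ref{L:count}, Proposition~\ref{P:model} and (ii), the pullback
$\rho^*R$ is a log canonical divisor outside $\rho^{-1}(\Sigma)$. Since
$n\leq5$, the set $\rho^{-1}(\Sigma)$ has codimension at least $n+2$, so it
misses $\{s\}\times\A^{n+1}$ for general $s$. By (iii), the restriction of
$\rho^*R$ to a general $\{s\}\times\A^{n+1}$ is log canonical. It is reduced by
(i), so it equals $X\cap\A^{n+1}$ by \eqref{E:slice}. Therefore $(\P^{n+1},X)$
is log canonical. The other two assertions follow from
Proposition~\ref{P:adj} below.
\end{proof}

\subsection{From the Pair to the Hypersurface}

The first assertion of the next proposition is the easy direction of adjunction
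(see \cite[Chs.~4 and~5]{Kol13}). The second is a special case of
\cite[Thm.~5.5]{Sch07}.

\begin{prop}\label{P:adj}
A log canonical divisor $X$ on a smooth variety $W$ is semi log canonical and
Du Bois.
\end{prop}

\begin{proof}
By (i), $X$ is reduced. Take $\mu$, $E$ and $\Delta\leq E$ as in \S2, chosen so
that the strict transform $X'$ of $X$ is smooth. Each component of $X'$ has
coefficient $1$ in $\Delta$.

\emph{Semi log canonicity.} Suppose $X$ has multiplicity $e\geq2$ along a
subvariety $\Gamma$ of codimension one in $X$. Blowing up $\Gamma$ produces a
divisor with coefficient $e-1$ in $\Delta$, so $e=2$. By Weierstrass
preparation and completing the square, $X$ has an analytic equation $y^2=z^k$
with $k\geq2$ at a general point of $\Gamma$. The function $|y^2-z^k|^{-2c}$ is
integrable near the origin only for $c<\frac12+\frac1k$, so $k=2$. Thus $X$ has
at worst double normal crossings in codimension one.

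A local generator $\sigma$ of $\omega_X$ is the Poincar\'e residue of a local
generator $\eta$ of $\omega_W(X)$. The form $\mu^*\eta$ has divisor
$-\Delta\geq-E$. Its residue on $X'$, which is the pullback of $\sigma$,
therefore has at most logarithmic poles along the simple normal crossing
divisor $(E-X')|_{X'}$. Logarithmic forms pull back to logarithmic forms, so
$\sigma$ has order at least $-1$ along every divisor over the normalization of
$X$.

\emph{The Du Bois property.} The divisor $G=E-\Delta$ is effective and
$\mu$-exceptional, and it equals $K_{W'/W}-\lfloor c\,\mu^*X\rfloor$ for $c$
slightly less than $1$. By local vanishing, $R\mu_*\sO_{W'}(G)\simeq\sO_W$.
Since $K_{W'}+E=\mu^*(K_W+X)+G$, this gives
$R\mu_*\omega_{W'}(E)\simeq\omega_W(X)$, and Grothendieck duality gives
$R\mu_*\sO_{W'}(-E)\simeq\sO_W(-X)$. So the first two terms of
\[
0\to\sO_{W'}(-E)\to\sO_{W'}\to\sO_E\to0
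\]
have no higher direct images, and their direct images are the ideal of $X$ and
$\sO_W$. Hence $\sO_X\to R\mu_*\sO_E$ is a quasi-isomorphism, and Schwede's
criterion applies.
\end{proof}

\subsection{Higher Dimensions}

The hypothesis $n\leq5$ entered only through the inequality $7\geq n+2$.
Without it, we obtain the following.

\begin{cor}
For any $n\geq1$ and $d\geq n+1$, the image $X\subset\P^{n+1}$ of a generic
projection of $Y$ is semi log canonical and Du Bois outside a closed subset of
dimension at most $n-6$.
\end{cor}

\begin{proof}
We may assume $n\geq6$. Then $\rho^{-1}(\Sigma)$ has codimension at least $7$,
so it meets a general $\{s\}\times\A^{n+1}$ in dimension at most $n-6$. On the
complement of this intersection, the proof of the Main Theorem applies
unchanged.
\end{proof}

\end{document}
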